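\documentclass[12pt, reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\ddb{i\partial\bar\partial}
\def\tr{\operatorname{tr}}
\def\Ric{\operatorname{Ric}}
\def\MA{\operatorname{MA}}
\def\Cap{\operatorname{Cap}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}

\newtheorem{thm}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Calabi estimates from integral curvature bounds]{The continuity equation: Calabi estimates from integral bounds on the Chern scalar curvature and the critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove local Calabi and higher order estimates for the continuity equation in complex dimension $n$ without assuming that the solution is equivalent to a fixed metric. For Hermitian initial data an $L^p$ bound on the Chern scalar curvature suffices if and only if $p>n$. For K\"ahler initial data the estimates persist at the scale-invariant exponent $p=n$, up to a constant multiple of the metric, and they fail for weak $L^n$. Consequently the $L^n$ norm of the scalar curvature blows up at every finite-time K\"ahler singularity except the extinction of a Fano manifold. The critical estimate also gives a new interior estimate for the complex Monge-Amp\`ere equation.
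\end{abstract}
\maketitle

\section{Introduction}\label{Intro}

\noindent Calabi's third order estimate \cite{calabi} controls the derivatives of a solution of a Monge-Amp\`ere equation once the associated metric is bounded above and below. On a compact manifold these bounds usually come from the maximum principle \cite{yau78}. On a ball they can fail, and it is natural to ask for the weakest geometric condition that restores them. We study this question for the continuity equation
\begin{equation}\label{CE}
\chi=\chi_0-t\Ric\chi
\end{equation}
and its normalized form
\begin{equation}\label{NCE}
(t+1)\chi=\chi_0-t\Ric\chi .
\end{equation}
Here $\Ric$ is the Chern-Ricci form. The equation is due to La Nave-Tian \cite{lt} for K\"ahler metrics and to Sherman-Weinkove \cite{sw20} for Hermitian metrics. By their work, on a compact manifold $X$ with initial metric $\omega_0$ there is a unique solution for $0\le t<T$, where
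\begin{equation}\label{T}
T=\sup\{t>0:\ \omega_0-t\Ric\omega_0+\ddb\psi>0\text{ for some }\psi\in C^\infty(X)\}.
\end{equation}

Liang-Shen-Smith \cite[Theorem 1]{lss}, following \cite{sw13}, proved that a solution on a ball $B_r$ which satisfies
\begin{equation}\label{equiv}
K^{-1}\hat\chi\le\chi\le K\hat\chi
\end{equation}
has $|\hat\nabla\chi|^2_\chi\le C/r^2$ on $B_{r/2}$, uniformly for $t$ bounded away from zero. Here $\hat\nabla$ is the Chern connection of a fixed metric $\hat\chi$. We replace \eqref{equiv} by a single integral bound. To interpret it, note that the trace of \eqref{CE} is
\begin{equation}\label{trace}
\tr_\chi\chi_0=n+tR,
\end{equation}
where $R$ is the Chern scalar curvature. For \eqref{NCE} the term $n$ becomes $n(t+1)$. Throughout the paper $n\ge2$.

\begin{thm}\label{ThmCalabi}
Let $\chi_0$ and $\hat\chi$ be Hermitian metrics on a neighborhood of $\overline{B_1}\subset\mathbb C^n$. Let $\chi$ solve \eqref{CE} or \eqref{NCE} on $B_r$, where $0<r\le1$, at a time $t\ge t_0>0$. Assume that
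\begin{equation}\label{hyp}
\int_{B_r}(1+\tr_\chi\chi_0)^p\,\chi^n\le Kr^{2n}.
\end{equation}
\begin{enumerate}
\item[(i)] If $p>n$, then on $B_{r/2}$ we have
\begin{equation}\label{concl}
C^{-1}\hat\chi\le\chi\le C\hat\chi,\qquad |\hat\nabla\chi|_\chi^2\le\frac C{r^2},\qquad |\hat\nabla^m\chi|_{\hat\chi}\le\frac{C_m}{r^m}\quad(m\ge1).
\end{equation}
\item[(ii)] If $p=n$ and $\chi_0$ is K\"ahler, then \eqref{concl} holds for $\chi/\lambda$, where $\lambda^n=(\chi^n/\hat\chi^n)(0)\le C$. In particular it holds for $\chi$ itself if also $\int_{B_{r/2}}\chi^n\ge r^{2n}/K$.
\end{enumerate}
The constants depend only on $n,p,K,t_0,\chi_0,\hat\chi$ and $m$.
\end{thm}

\begin{remark}
Condition \eqref{equiv} implies \eqref{hyp} for every $p$. Both parts are sharp (Section \ref{Sharp}). Part (i) is false for $p=n$. Part (ii) is false for weak $L^n$, and hence for $p<n$, even if the volume form is bounded above and below.
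\end{remark}

\begin{remark}
If $r$ is fixed and $t_0\le t\le t_1$, a bound on $\int_{B_r}|R|^p\chi^n$ alone gives these estimates on compact subsets of $B_r$. Indeed, let $r'<r$. At a maximum of $(r'^2-|z|^2)^{2n}\det\chi$ on $B_{r'}$ the equation gives $\chi\le C(r'^2-|z|^2)^{-2}\hat\chi$. So the volume form is locally bounded above, and \eqref{hyp} holds on smaller balls by \eqref{trace}.
\end{remark}

Part (i) is proved by adapting the method of B\l ocki-Dinew \cite{bd}. That method breaks down at $p=n$, and most of this paper concerns part (ii). It follows from an estimate which uses the equation only through Ricci bounds. Write $\beta=\ddb|z|^2$.

\begin{thm}\label{ThmCritical}
Let $0<s<1$ and $K\ge1$, and let $\chi$ be a K\"ahler metric on $B_1\subset\mathbb C^n$ with
\begin{equation}\label{Ricbounds}
-K(\chi+\beta)\le\Ric\chi\le K\beta .
\end{equation}
Put $E=\int_{B_1}(\tr_\chi\beta)^n\chi^n$. There is $C=C(n,K,s)$ such that the following hold on $B_s$.
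\begin{enumerate}
\item[(i)] If $K^{-1}\beta^n\le\chi^n\le K\beta^n$ on $B_1$, then $e^{-CE}\beta\le\chi\le e^{CE}\beta$.
\item[(ii)] If $E+\int_{B_1}\chi^n\le K$, then $C^{-1}\lambda\beta\le\chi\le C\lambda\beta$, where $\lambda^n=(\chi^n/\beta^n)(0)\le C$.
\end{enumerate}
\end{thm}

\noindent The exponential dependence on $E$ is optimal. A special case is the following.

\begin{corollary}\label{CorMA}
Let $u$ be a smooth plurisubharmonic solution of $\det(u_{i\bar j})=e^f$ on $B_1$, with $|f|+|\ddb f|\le K$. Then
\[
\sup_{B_{1/2}}\log\Delta u\le C(n,K)\int_{B_1}\Big(\sum_iu^{i\bar i}\Big)^n\beta^n .
\]
\end{corollary}

For this equation B\l ocki-Dinew \cite{bd} bounded $\Delta u$ in terms of $\|\Delta u\|_{L^q}$ with $q>n(n-1)$. The endpoint $q=n(n-1)$ was studied by Collins-Mooney \cite{cm} and was settled recently in \cite{endpoint}. Since $\sum u^{i\bar i}\le e^{-f}(\Delta u)^{n-1}$, Corollary \ref{CorMA} contains the a priori estimate at that endpoint. The two hypotheses agree when $n=2$, and ours is weaker when $n\ge3$. The difference is visible on the examples
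\[
u=(1+|z''|^2)|z'|^{2-2d/n},\qquad (z',z'')\in\mathbb C^{n-d}\times\mathbb C^d,\quad 1\le d<n,
\]
see \cite{blocki,cm}. They have $\Delta u\in L^q_{\rm loc}$ exactly for $q<n(n-d)/d$, so the exponent $n(n-1)$ is borderline only for $d=1$. In contrast, $\sum u^{i\bar i}$ lies in weak $L^n$ for every $d$. We consider only smooth solutions, whereas \cite{bd,endpoint} also treat weak ones. Other recent interior criteria use boundary values \cite{chs} or a $C^{1,\alpha}$ norm of the potential \cite{jlz}.

We apply Theorem \ref{ThmCalabi} to finite-time singularities.

\begin{thm}\label{ThmBlowup}
Let $\omega(t)$ solve \eqref{CE} or \eqref{NCE} on a compact connected Hermitian manifold $(X,\omega_0)$, and suppose that $T<\infty$.
\begin{enumerate}
\item[(i)] For every $p>n$ we have $\lim_{t\to T}\int_X|R|^p\omega^n=\infty$.
\item[(ii)] If $\omega_0$ is K\"ahler, then $\lim_{t\to T}\int_X|R|^n\omega^n=\infty$ unless $[\omega_0]=T[\Ric\omega_0]$. In that case $X$ is Fano and the integral stays bounded as $t\to T$.
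\end{enumerate}
\end{thm}

\noindent The unboundedness of $\sup_XR$ is due to Wondo \cite{wondo} in the K\"ahler case and to \cite[Theorem 2]{lss} in general. Our argument at $p=n$ uses $d\chi=0$ in an essential way, and we do not settle the critical case for non-K\"ahler initial data.

Section \ref{Prelim} fixes notation and states the results we quote. Section \ref{Critical} contains the proof of Theorem \ref{ThmCritical}. Theorem \ref{ThmCalabi} is proved in Section \ref{Calabi} and Theorem \ref{ThmBlowup} in Section \ref{Blowup}. The examples are in Section \ref{Sharp}.

\section{Preliminaries}\label{Prelim}

\noindent For a Hermitian metric $\chi=g_{i\bar j}\,idz^i\wedge d\bar z^j$ on a ball we write
\[
S=\tr_\beta\chi,\qquad H=\tr_\chi\beta,\qquad \ell=\log\frac{\chi^n}{\beta^n},\qquad \Delta_\chi=g^{i\bar j}\partial_i\partial_{\bar j},\qquad\Delta=\Delta_\beta .
\]
Then $\Ric\chi=-\ddb\ell$, and
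\begin{equation}\label{alg}
H^ne^\ell\ge n^n,\qquad S\le e^\ell H^{n-1},\qquad H\le e^{-\ell}S^{n-1}.
\end{equation}
If $\chi$ is K\"ahler, the Aubin-Yau inequality \cite{yau78} with flat reference metric reads
\begin{equation}\label{AY}
\Delta_\chi\log S\ge\frac{\Delta\ell}S .
\end{equation}
If $\omega$ and $\hat\beta$ are K\"ahler, $\Ric\omega\ge-\omega-b\hat\beta$ with $b\ge0$, and $\hat\beta$ has bisectional curvature at most $-1$, then the Chern-Lu inequality \cite{lu} gives
\begin{equation}\label{CL}
\Delta_\omega\log\tr_\omega\hat\beta\ge-1+(1-b)\tr_\omega\hat\beta .
\end{equation}

We use three theorems on the complex Monge-Amp\`ere equation, and abbreviate plurisubharmonic to psh.

\begin{enumerate}
\item[(A)] (Cheng-Yau \cite{cy}.) For $F\in C^\infty(\overline{B_1})$ there is a smooth psh function $U$ on $B_1$ with $\det(U_{i\bar j})=e^{U+F}$, such that $U+(n+1)\log(1-|z|^2)$ is bounded and $\ddb U$ is uniformly equivalent to $-\ddb\log(1-|z|^2)$.
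\item[(B)] (\cite{ckns} and Ko\l odziej \cite{kol}.) For $0<f\in C^\infty(\overline{B_1})$ there is a psh function $\psi\in C^\infty(\overline{B_1})$ with $\det(\psi_{i\bar j})=f$ and zero boundary values. For $q>1$ it satisfies $\sup|\psi|\le C(n,q)\|f\|_{L^q}^{1/n}$.
\item[(C)] (\cite{twwy}.) Let $\chi=\theta+\ddb u$ be a Hermitian metric on a ball. Bounds on $|u|$ and $S$, and on the $C^\alpha$ norms of $\theta$ and $\ell$, give an interior $C^{2,\alpha'}$ bound on $u$ for some $\alpha'>0$.
\end{enumerate}

We also need standard facts from Bedford-Taylor theory \cite{bt,gz}. Let $w,w'$ be bounded psh functions on a ball, and write $\MA(w)=(\ddb w)^n$.

\begin{enumerate}
\item[(P1)] The largest psh function $P$ below a bounded continuous function $v$ has $\MA(P)=0$ on $\{P<v\}$. If $w\le w'$, then $\MA(w)\le\MA(w')$ on $\{w=w'\}$.
\item[(P2)] For $r<r'$ we have $\int_{\overline{B_r}}\MA(w)\le C(n)\big(\operatorname{osc}_{B_{r'}}w/\log(r'/r)\big)^n$.
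\item[(P3)] If $w\le w'$, with equality outside a compact set, then for smooth psh $h$
\[
\int h\,(\MA(w')-\MA(w))=\sum_{a=0}^{n-1}\int(w'-w)\,\ddb h\wedge(\ddb w)^a\wedge(\ddb w')^{n-1-a}\ge0 .
\]
\item[(P4)] On bounded psh functions that agree with a fixed $v_0$ outside a compact set, the energy
$\cE(w)=\frac1{n+1}\sum_{a=0}^n\int(w-v_0)(\ddb w)^a\wedge(\ddb v_0)^{n-a}$
satisfies
\[
\int(w'-w)\MA(w')\le\cE(w')-\cE(w)\le\int(w'-w)\MA(w).
\]
\end{enumerate}

The letters $C$ and $c$ denote positive constants which may vary between lines.

\section{Second order estimate at the critical exponent}\label{Critical}

\noindent The plan is to construct a function $\Phi$ of small oscillation with $k\chi+\ddb\Phi\ge\beta/8$, where $k$ is only a small power of $\sup S$. Such a function allows us to localize \eqref{AY}. For each $k$ we first find a candidate $\varphi_k\ge0$ which is small in an integral sense. No Sobolev inequality for $\chi$ is available to make $\varphi_k$ small pointwise. Instead we prove a mean value inequality which holds on average over dyadic $k$, and take $\Phi$ to be the average of the $\varphi_k$.

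In Propositions \ref{PropBarrier}--\ref{PropC2}, $\chi=\ddb u$ is a K\"ahler metric on a neighborhood of $\overline{B_1}$, and
\[
\Lambda=\int_{B_1}H^n\chi^n+\int_{B_1}\log^{n+2}(1+H)\,\beta^n .
\]
By \eqref{alg} we have $\Lambda\ge c(n)$. In Propositions \ref{PropBarrier} and \ref{PropMean} the constants depend only on $n$, except that $C_\eps$ also depends on $\eps$.

\subsection{Barrier functions}

\begin{proposition}\label{PropBarrier}
Assume that $\Ric\chi\ge-\chi-\beta/8$. For each $k\ge1$ there is a smooth function $\varphi_k\ge0$ on $B_1$ with
\begin{equation}\label{barrier}
k\chi+\ddb\varphi_k\ge\beta/8,
\end{equation}
such that for every $\eps\in(0,1)$
\begin{equation}\label{sumsmall}
\sum_{j=0}^\infty\int_{B_{3/4}}(\varphi_{2^j}-\eps)_+\,(2^j\chi+\beta)^n\le C_\eps\Lambda .
\end{equation}
\end{proposition}

\begin{proof}
Apply (A) with $F=n\log k+\ell-ku$. Put $\varphi=\varphi_k=U-ku$, $\omega=k\chi$ and $\omega'=\omega+\ddb\varphi$. Then
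\[
\omega'^n=e^\varphi\omega^n,\qquad\varphi\to+\infty\text{ at }\partial B_1 .
\]
At a minimum of $\varphi$ we have $\omega'\ge\omega$, so $\varphi\ge0$.

The metric $\hat\beta=-\ddb\log(4-|z|^2)$ satisfies $\hat\beta\ge\beta/4$ and has bisectional curvature at most $-1$. Since $k\ge1$,
\[
\Ric\omega'=\Ric\chi+\omega-\omega'\ge-\omega'-\hat\beta/2 .
\]
By (A), $\tr_{\omega'}\hat\beta$ tends to zero at $\partial B_1$. At its maximum, \eqref{CL} gives $\tr_{\omega'}\hat\beta\le2$. This proves \eqref{barrier}.

Fix a cutoff $0\le\eta\le1$, compactly supported in $B_1$ and equal to $1$ on $B_{3/4}$. Let $N=2n(n+2)$, and for $a,b\ge0$ with $a+b\le n$ put
\[
I(a,b)=\int\eta^{N-2a}\varphi^{a+1}\,\beta^a\wedge\omega'^b\wedge\omega^{n-a-b}.
\]
All three forms are closed, and $(a+2)\varphi^{a+1}\ddb\varphi\le\ddb\varphi^{a+2}$. Integration by parts therefore gives
\[
I(a,b)\le I(a,b-1)+CI(a+1,b-1)\qquad(b\ge1).
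\]
By iteration, $I(0,n)-I(0,0)\le C\sum_{a=1}^nI(a,0)$. Define $Y>0$ by $(\omega+\beta)^n=(1+Y)\omega^n$. We have shown that
\begin{equation}\label{agmon}
\int\eta^N\varphi(e^\varphi-1)\,\omega^n\le C_1\int\eta^{N-2n}\varphi^2(1+\varphi)^{n-1}Y\,\omega^n .
\end{equation}
Consider a point where the integrand on the right, including the factor $C_1$, exceeds half of the integrand on the left. As $e^\varphi-1\ge c\varphi(1+\varphi)^{n-1}e^{\varphi/2}$, we have $\eta^{2n}\le CYe^{-\varphi/2}$ there. Hence
\[
\eta^{2n}(1+\varphi)\le C(1+\varphi)\min(1,Ye^{-\varphi/2})\le C\log(1+Y).
\]
Since $N-2n=2n(n+1)$, the integrand on the right is at most $CY\log^{n+1}(1+Y)$ at such a point. Absorbing the remaining points into the left side gives
\begin{equation}\label{Ek}
\int_{B_{3/4}}\varphi(e^\varphi-1)\,\omega^n\le CE_k,\qquad E_k:=\int_{B_1}Y\log^{n+1}(1+Y)\,\omega^n .
\end{equation}
By treating the cases $Y\le e^\varphi-1$ and $Y>e^\varphi-1$ separately, we see that
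\[
(\varphi-\eps)_+(1+Y)\le C_\eps\big(\varphi(e^\varphi-1)+Y\log^{n+1}(1+Y)\big).
\]
So the $j$-th term of \eqref{sumsmall} is at most $C_\eps E_{2^j}$.

It remains to sum over $j$. Put $y=H/k$. Then
\[
1+Y\le(1+y)^n,\qquad Y\omega^n\le C(y+y^{n-1})\omega^n+\beta^n,\qquad\omega^n=y^{-n}H^n\chi^n,
\]
and therefore
\[
E_k\le C\int_{B_1}(y^{1-n}+y^{-1})\log^{n+1}(1+y)\,H^n\chi^n+C\int_{B_1}\log^{n+1}(1+y)\,\beta^n .
\]
The function $(y^{1-n}+y^{-1})\log^{n+1}(1+y)$ is at most $C\min(y^2,y^{-1/2})$, so its sum over $y=2^{-j}H$ is bounded. Also $\sum_{j\ge0}\log^{n+1}(1+2^{-j}H)\le C+C\log^{n+2}(1+H)$. Thus $\sum_jE_{2^j}\le C\Lambda$.
\end{proof}

\subsection{A mean value inequality over many scales}

The next proposition needs no curvature assumption. Its proof uses psh envelopes with a truncated logarithmic pole. Envelopes with a pole describe the Hele-Shaw flow, as in Ross-Witt Nystr\"om \cite{rwn}, and the formula for the derivative of the energy of an envelope is due to Berman-Boucksom \cite{bb}.

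\begin{proposition}\label{PropMean}
Assume that $S\le e^M$ on $B_1$, where $M\ge0$. Let $\phi_0,\dots,\phi_{J-1}$ be smooth nonnegative functions on $B_1$ with $2^j\chi+\ddb\phi_j\ge0$. Then for $0<\eps\le\eps_0(n)$ and $x\in\overline{B_{1/2}}$,
\[
\sum_{j=0}^{J-1}\phi_j(x)\le C\eps(J+M)+C+C\eps^{-n}\sum_{j=0}^{J-1}\int_{B_{3/4}}(\phi_j-\eps)_+\,(2^j\chi+\beta)^n .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the envelopes.} Let $\zeta$ be a cutoff, compactly supported in $B_1$ and equal to $1$ on $B_{4/5}$. Let $\rho$ be a smooth psh function on $\mathbb C^n$ which vanishes on $B_{3/4}$ and is strictly psh outside $\overline{B_{3/4}}$. After multiplying $\rho$ by a large constant, $k\zeta u+\rho$ is psh for $0\le k\le2^J$. The size of this constant will play no role. The functions
\[
v_k=k\zeta u+\rho+|z|^2
\]
satisfy $\ddb v_k\ge\beta$ on $B_1$, and $\ddb v_k=k\chi+\beta$ on $B_{3/4}$.

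Put $A=2^Je^M+1$ and $\delta=\eps/A$, and let
\[
G(z)=\eps\,\zeta_0(z-x)\log(|z-x|^2+\delta^2).
\]
Here $0\le\zeta_0\le1$ is a fixed cutoff, compactly supported in $B_{1/4}$ and equal to $1$ on $B_{1/8}$. If $\eps_0\le1/100$ is small enough, then
\[
-2\eps\log(1/\delta)\le G\le0,\qquad\ddb G\ge-\beta,\qquad\ddb G\ge\frac\eps{4\delta^2}\beta\ \text{ on }B_\delta(x).
\]
Choose a continuous function $\xi$ with $G\le\xi\le0$, equal to $G$ on $B_\delta(x)$ and to $0$ outside $B_{2\delta}(x)$. For $1\le k\le2^J$ let $P_k$ be the largest psh function on $B_1$ below $v_k+\xi$. Since $v_k+G$ is psh,
\begin{equation}\label{sandwich}
v_k+G\le P_k\le v_k+\xi\le v_k .
\end{equation}
In particular $P_k=v_k$ outside a compact subset of $B_{3/4}$. Define
\[
\sigma_k=\mathbf 1_{\{P_k<v_k\}}\MA(P_k),\qquad\mu_k=\MA(v_k)-\mathbf 1_{\{P_k=v_k\}}\MA(P_k).
\]
By (P1), $\sigma_k$ is carried by $B_{2\delta}(x)$, and
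\begin{equation}\label{mu}
0\le\mu_k\le\mathbf 1_{B_{3/4}}(k\chi+\beta)^n .
\end{equation}
Since $\mu_k-\sigma_k=\MA(v_k)-\MA(P_k)$, (P3) gives
\begin{equation}\label{jensen}
\int h\,d\sigma_k\le\int h\,d\mu_k\qquad\text{for all smooth psh }h\text{ on }B_1 .
\end{equation}
Taking $h=\pm1$, we see that the two measures have the same mass.

\emph{Step 2: bounds for $\sigma_k$.} On $B_{\sqrt\delta}(x)$ the function $w=P_k-v_k+A|z-x|^2$ satisfies $\ddb w\ge\ddb P_k$ and $-2\eps\log(1/\delta)\le w\le\eps$. By (P2) with radii $2\delta$ and $\sqrt\delta$,
\begin{equation}\label{mass}
\int d\mu_k=\int d\sigma_k\le C\eps^n .
\end{equation}
On $B_\delta(x)$ we have $P_k=v_k+G$ by \eqref{sandwich}, so $\sigma_k\ge(\eps/4\delta^2)^n\beta^n$ there. The function $\phi_j$ is nonnegative, $\phi_j+A|z-x|^2$ is psh, and $A\delta^2\le\eps$. The Euclidean mean value inequality on $B_\delta(x)$ therefore gives
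\begin{equation}\label{lower}
\int\phi_j\,d\sigma_k\ge c\,\eps^n(\phi_j(x)-\eps).
\end{equation}

\emph{Step 3: variation of the energy.} Put $a(k)=\int u\,d(\mu_k-\sigma_k)$. We claim that
\begin{equation}\label{moment}
\int_1^{2^J}a(k)\,dk\le C\eps^{n+1}\log(1/\delta).
\end{equation}
The measure $\MA(P_k)$ is carried by $\{P_k=v_k+\xi\}$, and on this set $P_{k'}-P_k\le(k'-k)\zeta u$. So (P4) gives
\[
\cE(P_{k'})-\cE(P_k)\le(k'-k)\int\zeta u\,\MA(P_k)\qquad\text{for all }k,k'\in[1,2^J].
\]
Thus $k\mapsto\cE(P_k)$ is concave and Lipschitz, with derivative $\int\zeta u\,\MA(P_k)$ almost everywhere. The same is true with $v_k$ in place of $P_k$. Hence $D(k)=\cE(v_k)-\cE(P_k)$ is Lipschitz and $D'=a$ almost everywhere. On the other hand, (P4), \eqref{sandwich} and \eqref{mass} give
\[
0\le D(k)\le\int(v_k-P_k)\,d\sigma_k\le C\eps^{n+1}\log(1/\delta).
\]
This proves \eqref{moment}.

\emph{Step 4: conclusion.} For $2^j\le k\le2^{j+1}$ the function $ku+\phi_j$ is psh. Insert it in \eqref{jensen}, and use \eqref{mu}, \eqref{mass} and \eqref{lower}:
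\begin{align*}
c\,\eps^n(\phi_j(x)-\eps)&\le ka(k)+\int\phi_j\,d\mu_k\\
&\le ka(k)+C\eps^{n+1}+2^n\int_{B_{3/4}}(\phi_j-\eps)_+\,(2^j\chi+\beta)^n .
\end{align*}
Integrate against $dk/k$ over $[2^j,2^{j+1}]$ and sum over $j$. The result follows from \eqref{moment}, because $\eps\log(1/\delta)\le C\eps(J+M)+1$.
\end{proof}

\subsection{$C^2$ estimate}

From here to the end of the section the constants may also depend on $K$.

\begin{proposition}\label{PropC2}
If $\chi$ satisfies \eqref{Ricbounds} and $\ell\le K$ on $B_1$, then
\[
(1-|z|)^{2n}\log S\le C(n,K)\Lambda\qquad\text{on }B_1 .
\]
\end{proposition}

\begin{proof}
Let $\Gamma$ be the maximum of the left side, attained at $x_0$, and put $M=\log S(x_0)$. Since $\Lambda\ge c$, we may assume that $\Gamma\ge2n$. Then $M\ge\Gamma$. Let $r=(1-|x_0|)/8K$, and replace $\chi$ by the metric with coefficients $g_{i\bar j}(x_0+rz)$. The coefficients of the Ricci form are multiplied by $r^2$. On $B_1$ the new metric satisfies
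\[
\log S(0)=M,\qquad\log S\le4^nM,\qquad\ell\le K,\qquad-\chi-\beta/8\le\Ric\chi\le\beta .
\]
The quantity $\Lambda$ is replaced by $\Lambda'\le r^{-2n}\Lambda\le CM\Lambda/\Gamma$.

Let $J=\lfloor M/2n\rfloor$, so that $J\ge M/4n$. With the functions of Proposition \ref{PropBarrier}, set
\[
\Phi=\frac1J\sum_{j=0}^{J-1}\varphi_{2^j}.
\]
Then $\Phi\ge0$ and $2^J\chi+\ddb\Phi\ge\beta/8$. By Proposition \ref{PropMean} and \eqref{sumsmall},
\[
\sup_{\overline{B_{1/2}}}\Phi\le C\eps+C_\eps\frac{\Lambda'}J\le C\eps+C_\eps\frac\Lambda\Gamma .
\]
Fix $\eps$ so that the first term is at most $4^{-n-5}$. If the second term exceeds $4^{-n-5}$, then $\Gamma\le C\Lambda$ and we are done. Otherwise $\Phi\le4^{-n-4}$ on $\overline{B_{1/2}}$, and we consider
\[
Q=\log S+4^{n+1}M\,(16\Phi-|z|^2).
\]
We have $Q(0)\ge M$, while $Q\le M/4$ on $\partial B_{1/2}$. So $Q$ has an interior maximum at some $y\in B_{1/2}$, and $\log S(y)\ge3M/4$. By \eqref{AY}, at $y$
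\[
0\ge\Delta_\chi Q\ge-n+4^{n+1}M\,(H-16n\,2^J).
\]
Thus $H(y)\le C2^J$, and \eqref{alg} gives
\[
e^{3M/4}\le S(y)\le C\,2^{J(n-1)}\le Ce^{M/2}.
\]
It follows that $\Gamma\le M\le C\le C\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmCritical}]
We will shrink the ball finitely many times, by amounts depending only on $s$, and each time dilate it back to $B_1$. In particular we may assume that $\chi$ is smooth near $\overline{B_1}$.

In case (i) we have $\Lambda\le CE$. Proposition \ref{PropC2} gives $S\le e^{CE}$ on $B_s$, and then $H\le e^{CE}$ by \eqref{alg}.

In case (ii) we first control the volume form. By \eqref{Ricbounds}, $\ell+K|z|^2$ is psh. Since $\int e^\ell\beta^n\le K$, the mean value inequality gives $\ell\le C$ after shrinking. Put $W=He^{\ell/n}$, so that $\int W^n\beta^n\le C$. Let $b=(n-1)/n$ and let $\eta\ge0$ be a cutoff. Since $\Delta_\chi\ell\le K(n+H)$, integration by parts gives
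\[
b^2\int\eta\,e^{-b\ell}|\partial\ell|_\chi^2\,\chi^n=\int e^{-b\ell}(\Delta_\chi\eta+b\eta\Delta_\chi\ell)\,\chi^n\le C\int(1+W)\,\beta^n\le C .
\]
By \eqref{alg},
\[
|\partial\ell|_\beta^2\le S|\partial\ell|^2_\chi\le W^{n-1}e^{\ell/n}|\partial\ell|_\chi^2 .
\]
As $e^{-b\ell}\chi^n=e^{\ell/n}\beta^n$, the Cauchy-Schwarz inequality gives $\int|\partial\ell|_\beta\,\beta^n\le C$ after shrinking. By the Poincar\'e inequality, $\|\ell-\bar\ell\|_{L^1}\le C$, where $\bar\ell\le C$ is the mean of $\ell$.

Replace $\chi$ by $e^{-\bar\ell/n}\chi$. This changes neither $W$ nor $\Ric\chi$, and \eqref{Ricbounds} persists with a larger constant because $\bar\ell\le C$. Now $\ell+C|z|^2$ is psh and bounded in $L^1$. After shrinking, it is therefore bounded above and bounded in $L^{n+2}$ \cite{gz}. Since $\log(1+H)\le\log(1+W)+|\ell|$, we obtain $\Lambda\le C$.

Proposition \ref{PropC2} now bounds $S$ on a smaller ball. There \eqref{Ricbounds} gives $|\Delta\ell|\le C$, which together with the $L^1$ bound gives $|\ell|\le C$ in the interior. So the normalized metric is uniformly equivalent to $\beta$ on $B_s$. Evaluating at the origin shows that $e^{\bar\ell/n}$ is comparable to $\lambda$.
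\end{proof}

\section{Local Calabi estimates}\label{Calabi}

\noindent In this section we prove Theorem \ref{ThmCalabi}. Replace the coefficients $g_{i\bar j}(z)$ by $g_{i\bar j}(rz)$. Either equation then takes the form
\begin{equation}\label{unit}
\ddb\ell=\kappa\chi-\gamma,\qquad d(\chi-\theta)=0\qquad\text{on }B_1 .
\end{equation}
Here $\kappa$ is $r^2/t$ or $r^2(t+1)/t$, the form $\theta$ is the rescaled $\chi_0$ or $\chi_0/(t+1)$, and $\gamma=\kappa\theta$. Thus $0<\kappa\le C$, and $\theta$ and $\gamma$ are bounded in every $C^m$. The hypothesis becomes
\begin{equation}\label{unithyp}
\int_{B_1}(1+H)^p\chi^n\le C .
\end{equation}
It suffices to prove \eqref{concl} at this scale, where we may use the Euclidean metric and connection. As before, we shrink the ball slightly and dilate when needed.

\subsection{$C^2$ estimate}

If $p=n$ and $\chi_0$ is K\"ahler, then $\chi$ is K\"ahler and \eqref{unit} implies \eqref{Ricbounds}. By Theorem \ref{ThmCritical}(ii), $\chi/\lambda$ is uniformly equivalent to $\beta$ on $B_{3/4}$, and $\lambda\le C$. This metric satisfies \eqref{unit} with $\kappa\lambda$ in place of $\kappa$, the same $\gamma$, and $\theta=0$.

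For $p>n$ we follow \cite{bd}.

\begin{proposition}
If a Hermitian metric $\chi$ satisfies \eqref{unit} and \eqref{unithyp} with $p>n$, then $C^{-1}\beta\le\chi\le C\beta$ on $B_{3/4}$.
\end{proposition}

\begin{proof}
We have $\Delta\ell\ge-C$ and $\int e^\ell\beta^n\le C$, so after shrinking $\ell\le C$. By \eqref{alg}, $H\ge c$ and $S\le CH^{n-1}$. Since $\chi-\theta$ is closed, $\Delta g_{i\bar j}=S_{i\bar j}+\Delta\theta_{i\bar j}-(\tr_\beta\theta)_{i\bar j}$. The concavity of $\log\det$ then gives
\[
-C\le\Delta\ell\le g^{i\bar j}\Delta g_{i\bar j}\le\Delta_\chi S+CH .
\]
So for a large constant $A$, the function $v=S+A|z|^2$ satisfies $\Delta_\chi v\ge0$ and $0<v\le CH^{n-1}$.

Choose $q>1$ and an integer $b>2$ with $nq\,(1+4(n-1)/b)\le p$. Let $\eta=1-|z|^2$ and $M=\max\eta^bv^2$. By Young's inequality,
\[
\Delta_\chi(\eta^bv^2)\ge-C_1H\eta^{b-2}v^2\ge-C_1M^{1-2/b}Hv^{4/b}.
\]
Apply (B) to $f=H^nv^{4n/b}e^\ell$. Our choice of exponents gives $f^q\le CH^pe^\ell$, so $|\psi|\le C$. By the arithmetic-geometric mean inequality, $\Delta_\chi\psi\ge nHv^{4/b}$. Hence $\eta^bv^2+C_1M^{1-2/b}\psi$ is $\Delta_\chi$-subharmonic, and it vanishes on the boundary. It follows that $M\le CM^{1-2/b}$, so $S\le C$ on a smaller ball.

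On that ball $|\Delta\ell|\le C$. By \eqref{alg} we have $e^{-(p/n-1)\ell}\le H^pe^\ell$, so \eqref{unithyp} bounds $\|\ell\|_{L^1}$. Therefore $|\ell|\le C$ in the interior, and \eqref{alg} bounds $H$.
\end{proof}

\subsection{$C^3$ and higher order estimates}

In both cases we now have a metric which satisfies \eqref{unit} and is uniformly equivalent to $\beta$ on $B_{3/4}$. Then $\ell$ and $\Delta\ell$ are bounded, so $\ell$ is bounded in $C^{1,\alpha}$ in the interior. The closed form $\chi-\theta$ is bounded, so on a smaller ball it has a potential $u$ with $|u|\le C$. By (C), $\chi$ is bounded in $C^\alpha$ for some $\alpha>0$.

Suppose that $u$ is bounded in $C^{m+2,\alpha}$ for some $m\ge0$. By \eqref{unit} and the Schauder estimates, $\ell$ is bounded in $C^{m+2,\alpha}$ on a smaller ball. Differentiating $\log\det(\theta_{i\bar j}+u_{i\bar j})=\ell$ and applying the Schauder estimates again, we bound $u$ in $C^{m+3,\alpha}$. By induction, all derivatives of $\chi$ are bounded on $B_{1/2}$. Scaling back gives \eqref{concl}.

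For the last assertion of (ii), note that $\int_{B_{r/2}}\chi^n\le C\lambda^nr^{2n}$. So a lower bound on this volume gives $\lambda\ge c$. This completes the proof of Theorem \ref{ThmCalabi}. \qed

\section{Blow-up of the scalar curvature at a finite time singularity}\label{Blowup}

\begin{proof}[Proof of Theorem \ref{ThmBlowup}]
The solutions of the two equations differ by the bounded factor $t+1$, so we consider \eqref{CE}. At a maximum of $\omega^n/\omega_0^n$ we have $\omega\le\omega_0-t\Ric\omega_0$. Hence $\omega^n\le C\omega_0^n$ on $X\times[0,T)$. Also, if $\omega(t)\ge2c\,\omega_0$ with $0<c<1$, then $(1-c)\omega_0-t\Ric\omega(t)>0$, and \eqref{T} gives
\begin{equation}\label{far}
t\le(1-c)T .
\end{equation}

Suppose that $\int_X|R|^p\omega^n$ is bounded along a sequence $t_i\to T$. By \eqref{trace} and the volume bound, \eqref{hyp} holds uniformly on a fixed finite family of coordinate balls whose halves cover $X$.

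If $p>n$, Theorem \ref{ThmCalabi}(i) gives $\omega(t_i)\ge c\,\omega_0$. This contradicts \eqref{far} and proves (i).

If $p=n$ and $\omega_0$ is K\"ahler, Theorem \ref{ThmCalabi}(ii) applies. The scale factors of overlapping half balls are comparable, and $X$ is connected. So there are numbers $\lambda_i>0$ with
\[
C^{-1}\lambda_i\omega_0\le\omega(t_i)\le C\lambda_i\omega_0\qquad\text{on }X .
\]
By \eqref{far}, $\lambda_i\to0$. Hence $[\omega_0]-T[\Ric\omega_0]=\lim[\omega(t_i)]=0$.

Conversely, suppose that $[\omega_0]=T[\Ric\omega_0]$. By Yau's theorem \cite{yau78} there is a K\"ahler metric $\tilde\omega$ with $\Ric\tilde\omega=\omega_0/T=\tilde\omega+\ddb h$ for some $h$. For small $\tau$, the implicit function theorem gives a smooth family of solutions $(\psi_\tau,c_\tau)$ of
\[
(\tilde\omega+\ddb\psi_\tau)^n=e^{\tau(\psi_\tau-h)+c_\tau}\tilde\omega^n,\qquad\int_X\psi_\tau\,\tilde\omega^n=0,\qquad(\psi_0,c_0)=(0,0).
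\]
With $\tau=(T-t)/t$, the metric $(T-t)(\tilde\omega+\ddb\psi_\tau)$ solves \eqref{CE}, so it equals $\omega(t)$. Thus $\omega(t)/(T-t)\to\tilde\omega$ smoothly. The integral $\int_X|R|^n\omega^n$ is scale invariant, and so it stays bounded.
\end{proof}

\section{Sharpness of the exponents}\label{Sharp}

\noindent Let $\chi_0$ be the Fubini-Study metric with $\Ric\chi_0=\chi_0$. Then $\chi=(1-t)\chi_0$ solves \eqref{CE} and satisfies \eqref{hyp} with $p=n$, uniformly as $t\to1$. For $\hat\chi=\beta$, the first two estimates in \eqref{concl} fail. So Theorem \ref{ThmCalabi}(i) requires $p>n$, and the factor $\lambda$ in (ii) is needed.

The next example is a smoothing, within the continuity equation, of a singularity of the type found by B\l ocki \cite{blocki}. Write $z=(w,z')\in\mathbb C\times\mathbb C^{m}$, where $m=n-1$.

\begin{proposition}
There are a ball $B$ centered at $0$, a K\"ahler metric $\chi_0$ near $\overline B$, and solutions $\chi(t)$ of \eqref{CE} on $B$ for $1/2\le t<1$, such that
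\[
|\ell|\le C,\qquad H\le C\min\big((1-t)^{-1},\,|z'|^{-2m/n}\big),\qquad S(0)\ge(1-t)^{-1/m}.
\]
For $\hat\chi=\beta$ we have $|\hat\nabla\chi|_\chi^2\ge c|w|^2/(1-t)$ on $\{z'=0\}$.
\end{proposition}

\noindent Thus $H$ and $R$ are bounded in weak $L^n$ while the conclusion of Theorem \ref{ThmCalabi}(ii) fails. Moreover $\int_BH^n\chi^n\le C\log\frac1{1-t}$, so the exponential rate in Theorem \ref{ThmCritical}(i) is attained.

\begin{proof}
Put $q=1+|w|^2$, $s=q^{1/m}|z'|^2$ and $b=1-t$. Let
\[
\chi_0=\ddb(\log q+s),\qquad\chi=\ddb(b\log q+f(s)),\qquad f(0)=0 .
\]
Write $h=f'$ and $y=sh$. Then $\chi$ is positive if $h>0$ and $y'>0$, and a direct computation gives $e^\ell=(b+y/m)h^{m-1}y'/q$. So \eqref{CE} holds provided that
\begin{equation}\label{ode}
(b+y/m)\,h^{m-1}y'=e^{(f-s)/t}.
\end{equation}
The integrated form of this equation is
\begin{equation}\label{odeint}
\Big(b+\frac{sh}n\Big)h^m=m\int_0^1\tau^{m-1}e^{(f(s\tau)-s\tau)/t}\,d\tau,\qquad f(s)=s\int_0^1h(s\tau)\,d\tau .
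\end{equation}
Dividing by $b+sh/n$ and taking $m$-th roots gives a fixed point problem for $h$. For each $b>0$ it is a contraction on holomorphic functions close to the constant $b^{-1/m}$ on a small disc. So there is a real analytic solution near $s=0$ with $h(0)=b^{-1/m}$.

For $s>0$, \eqref{ode} is a regular ordinary differential equation, and $y$ is increasing. As long as $s\le1$ and $f\le1$, the right side of the first equation in \eqref{odeint} lies in $[e^{-2},e^2]$. Hence
\[
h\le C\min(b^{-1/m},s^{-1/n}),\qquad f\le Cs^{m/n}.
\]
The solution therefore continues, with these bounds, to an interval $[0,s_0]$ independent of $t$. Choose $B$ inside $\{s<s_0\}$.

Comparing \eqref{ode} with \eqref{odeint} gives $0<y'\le Ch$, so $|sf''|\le Ch$. Since $|\partial s|^2\le Cs$, we obtain $S\le C(1+h)$. The function $\ell=(f-s)/t-\log q$ is bounded, and the bound for $H$ follows from \eqref{alg}. Finally, on $\{z'=0\}$ the metric is diagonal, with entry $b/q^2$ in the $w$ direction and entries $(q/b)^{1/m}$ in the $z'$ directions. This gives the lower bound for $S(0)$, and also $|\hat\nabla\chi|_\chi^2\ge c|\partial\ell|^2_\chi=c|w|^2/b$.
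\end{proof}

\end{document}
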